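\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill \rule{0.5em}{0.5em}}
\numberwithin{equation}{section}

\begin{document}

\title{Oscillation of ultrametric heat kernels:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mathfrak{p}(t)$ be the on-diagonal heat kernel of a homogeneous hierarchical
Laplacian on an ultrametric space. Bendikov, Cygan and Woess determined the sharp
asymptotic bounds between which $\mathfrak{p}(t)$ oscillates in two cases: for the
fractional derivative on $\mathbb{Q}_p$ as $p\to\infty$, and for isotropic random
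walks on the infinite symmetric group as $t\to\infty$. We deduce both theorems from
one elementary estimate. If $\lambda$ is the eigenvalue attached to a ball with
volume $V$ and large degree $n$, then
$V\,\mathfrak{p}(t)=1+(n-1)e^{-\lambda t}+o(1)$ on an interval around
$t=1/\lambda$, and these intervals overlap.
\end{abstract}

\section{Introduction}\label{sec:intro}

This note concerns the oscillations of on-diagonal heat kernels on homogeneous
ultrametric spaces. Its purpose is to give a short common proof of the two main
theorems of Bendikov, Cygan and Woess \cite[Theorems 3.2 and 5.1]{BCW}.

Periodic factors in the asymptotics of return probabilities were observed by
Cartwright \cite{Cartwright} on infinite direct sums of groups, and by Grabner and
Woess \cite{GW} on Sierpi\'nski graphs. For hierarchical lattices of constant
degree, see also Dawson, Gorostiza and Wakolbinger \cite{DGW2} and Molchanov and
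Vainberg \cite{MV}. Random walks on the infinite symmetric group $S_\infty$ arise
as card shuffling models in Lawler \cite{Lawler} and Brofferio and Woess \cite{BW}.
The isotropic ones were studied by Bendikov, Bobikau and Pittet \cite{BBP} and by
Bendikov and Saloff-Coste \cite{BSC}. The general theory of isotropic semigroups
is due to Bendikov, Grigor'yan, Pittet and Woess \cite{BGP}, \cite{BGPW}; a recent
survey is \cite{Woess}.

The sharp bounds considered here were found in \cite{BCW}, and we know of no other
proof of them. That paper treats its two models separately. On $\mathbb{Q}_p\,$,
it counts and locates the roots of a transcendental equation, in three cases
according to the order of the operator. On $S_\infty\,$, it applies Laplace's
method to a smooth interpolation of the heat kernel series, controls the remainder
by Potter's bounds, and follows the fractional part of an implicitly defined
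stationary point. None of these steps is needed below, and no result of
\cite{BCW} is used.

\bigskip

\noindent
\textbf{Setup and notation}

\medskip

Let $(X,d)$ be a non-compact ultrametric space whose closed balls are compact. We
suppose that a group of isometries acts transitively on $X$ and preserves a
non-zero Radon measure $m$. Sorted by increasing diameter, the balls form
partitions $\mathcal{B}_k$ of $X$. If $X$ is perfect then $k\in\mathbb{Z}$. If
$X$ is discrete then $k\ge 0$, and $\mathcal{B}_0$ consists of the singletons.
We write $V(k)$ for the common measure of the balls in $\mathcal{B}_k\,$, and
$Q_k$ for the operator which averages a function over each of them.

By a \emph{level} we mean any integer $k$ in the perfect case, and any $k\ge1$ in
the discrete case. Each ball in $\mathcal{B}_k$ then splits into
$$
n_k=V(k)/V(k-1)\ge 2
$$
balls of $\mathcal{B}_{k-1}\,$. The number $n_k$ is its \emph{degree}.

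\begin{definition}\label{def:laplacian}\rm
A \emph{homogeneous (hierarchical) Laplacian} is an operator
$L=\sum_k C_k\,(I-Q_k)$, the sum being taken over all levels, where $C_k>0$ and
$$
\lambda_k=\sum_{j\ge k}C_j<\infty\,.
$$
In the perfect case one also asks that $\lambda_k\to\infty$ as $k\to-\infty$.
\end{definition}

Thus $\lambda_k$ decreases strictly to $0$. Since $Q_jQ_k=Q_{\max\{j,k\}}\,$, the
differences $Q_{k-1}-Q_k$ are mutually orthogonal projections in
$\mathcal{L}^2(X,m)$. Their sum is $I$, and as a self-adjoint operator,
$L=\sum_k\lambda_k\,(Q_{k-1}-Q_k)$. The kernel of $Q_k$ equals $1/V(k)$ on the
diagonal, so that the diagonal value of the kernel of $e^{-tL}$ is
\begin{equation}\label{eq:series}
\mathfrak{p}(t)=\sum_j e^{-t\lambda_j}\left(\frac1{V(j-1)}-\frac1{V(j)}\right),
\qquad t>0\,,
\end{equation}
with $j$ running through all levels; see \cite{BGP}, \cite{BGPW}. This series is
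all that we need from the general theory. The symbol $\sim$ means that the quotient
of the two sides tends to $1$.

\medskip

The note is arranged as follows. In Section \ref{sec:one} we approximate
$\mathfrak{p}(t)$ around $t=1/\lambda_k$ by a constant plus a single exponential,
and we bound the resulting function. Section \ref{sec:padic} applies this to
$\mathbb{Q}_p\,$, where the degree is large because $p$ is. Section \ref{sec:sym}
applies it to $S_\infty\,$, where the degree is large because $t$ is.

Several ideas are taken from \cite{BCW}: that only two neighbouring terms of
\eqref{eq:series} matter at any time, the use of $s^{1/\alpha}e^{-s}$ and of the
larger of two terms for the lower bound, and test points near
$\log n+\log\log n$. The separation of time scales at large degree is also
familiar from hierarchical population models, see e.g.\ \cite{DGW1}. The
simplification comes from choosing the level $k$ first and using $t\lambda_k$ as
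the variable. The terms above that level then telescope to a constant, and those
below it are dominated by a geometric series.

\section{The heat kernel near a single eigenvalue}\label{sec:one}

We fix $\alpha>0$ for the rest of the note, and for $n\ge2$ we set
$$
J_n=\bigl[n^{-2\alpha/3}\,,\,n^{2\alpha/3}\bigr]
\quad\text{and}\quad
g_n(s)=s^{1/\alpha}\bigl(1+(n-1)e^{-s}\bigr).
$$

\begin{proposition}\label{pro:one}
Let $0<\gamma\le1$. Suppose that for each large integer $n$ we are given a
homogeneous Laplacian and a level $k$, both of which may depend on $n$, such that
\begin{enumerate}
\item[(i)] $n_j\le n_k=n$ for all levels $j\le k$,
\item[(ii)] $\lambda_j/\lambda_{j+1}\ge1+\gamma$ for all levels $j$,
\item[(iii)] $\lambda_{k-1}/\lambda_k\sim\lambda_k/\lambda_{k+1}\sim n^{\alpha}$
as $n\to\infty$.
\end{enumerate}
Then, as $n\to\infty$, uniformly for $s\in J_n\,$,
\begin{equation}\label{eq:one}
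V(k)\,\mathfrak{p}(s/\lambda_k)=1+(n-1)e^{-s}+o(1)\,.
\end{equation}
In particular, $s^{1/\alpha}\,V(k)\,\mathfrak{p}(s/\lambda_k)\sim g_n(s)$
uniformly on $J_n\,$.
\end{proposition}

\begin{proof}
Let $t=s/\lambda_k$ with $s\in J_n\,$. For large $n$, condition (iii) gives
$$
t\lambda_{k+1}\le 2n^{-\alpha/3}
\quad\text{and}\quad
t\lambda_{k-1}\ge \tfrac12\, n^{\alpha/3}.
$$
Multiply \eqref{eq:series} by $V(k)$. The term $j=k$ becomes $(n-1)e^{-s}$.

For $j>k$, the coefficients $V(k)/V(j-1)-V(k)/V(j)$ are positive and add up to
$1$, while $e^{-t\lambda_{k+1}}\le e^{-t\lambda_j}\le1$. These terms therefore
have sum $1+o(1)$.

For $j=k-i$ with $i\ge1$, the coefficient is at most
$n_{k-i}\cdots n_k\le n^{2i}$ by (i), and
$\lambda_{k-i}\ge(1+\gamma)^{i-1}\lambda_{k-1}\ge\gamma\, i\,\lambda_{k-1}$
by (ii). Hence these terms have sum at most
$$
\sum_{i\ge1}\Bigl(n^2\exp\bigl(-\tfrac{\gamma}{2}\,n^{\alpha/3}\bigr)\Bigr)^{i}
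=o(1)\,.
$$
This proves \eqref{eq:one}. The last assertion follows because
$1+(n-1)e^{-s}\ge1$.
\end{proof}

\begin{lemma}\label{lem:g}
For all large $n$ and all $s\in J_n\,$,
\begin{equation}\label{eq:bounds}
(\log n)^{1/\alpha}\le g_n(s)\le n\,(e\alpha)^{-1/\alpha}+n^{2/3}.
\end{equation}
Both bounds are asymptotically attained in $J_n\,$: as $n\to\infty$,
\begin{equation}\label{eq:attained}
g_n(s_n)\sim
\begin{cases}
(\log n)^{1/\alpha}, &\text{if }\; s_n=\log n+\log\log n+o(1)\,,\\
n\,(e\alpha)^{-1/\alpha}, &\text{if }\; s_n=1/\alpha+o(1)\,.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The function $f(s)=s^{1/\alpha}e^{-s}$ increases up to
$f(1/\alpha)=(e\alpha)^{-1/\alpha}$ and then decreases. Since
$g_n(s)=s^{1/\alpha}+(n-1)f(s)$, the upper bound and the second case of
\eqref{eq:attained} follow. In the first case, $s_n\sim\log n$ and
$n\,e^{-s_n}\to0$, which gives the assertion.

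For the lower bound, note that $g_n(s)\ge\max\{s^{1/\alpha},\,nf(s)\}$. The first
entry settles the range $s\ge\log n$. On $[n^{-2\alpha/3},\,\log n]$, the second
entry is smallest at an endpoint, where
$$
nf(n^{-2\alpha/3})\ge n^{1/3}/e
\quad\text{and}\quad
nf(\log n)=(\log n)^{1/\alpha}.
$$
For large $n$, the latter value is the smaller one.
\end{proof}

\begin{remark}\rm
Formula \eqref{eq:one} has a simple meaning. Consider the chain on $n$ states
which jumps at rate $\lambda_k$ to a uniformly chosen state. Its return probability
at time $s/\lambda_k$ is $\bigl(1+(n-1)e^{-s}\bigr)/n$. Taking as states the $n$
balls into which a ball of $\mathcal{B}_k$ splits, and dividing by their volume
$V(k-1)$, one obtains our approximation of $\mathfrak{p}(s/\lambda_k)$.
\hfill\rule{0.5em}{0.5em}
\end{remark}

\section{The fractional derivative on $\mathbb{Q}_p$}\label{sec:padic}

Let $p\ge2$ be an integer, and let $X=\mathbb{Q}_p$ be the ring of $p$-adic
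numbers, with the Haar measure for which $m(\mathbb{Z}_p)=1$. The balls in
$\mathcal{B}_k$ are the cosets of $p^{-k}\mathbb{Z}_p\,$, so that $V(k)=p^k$ and
$n_k=p$. For $c>0$, let $\mathfrak{p}^{(c)}_\alpha(t)$ be the on-diagonal heat
kernel of the homogeneous Laplacian with eigenvalues
$$
\lambda_k=(c/p^k)^{\alpha},\qquad k\in\mathbb{Z}.
$$
The choice $c=p$ gives the Taibleson--Vladimirov operator $\mathfrak{D}^\alpha$,
that is, the Fourier multiplier with symbol $\|\xi\|_p^\alpha\,$; see
\cite[\S5]{BGPW}. In that case we omit the superscript. The following is
\cite[Theorem 3.2]{BCW}.

\begin{theorem}\label{thm:padic}
For every $p\ge2$ and all $t>0$,
$$
\mathfrak{p}_\alpha(t)=t^{-1/\alpha}\,\mathcal{A}_p(\log_p t)\,,
$$
where $\mathcal{A}_p$ is continuous, strictly positive, $\alpha$-periodic and not
constant. Its extreme values satisfy
$$
\min\mathcal{A}_p\sim\frac{(\log p)^{1/\alpha}}{p}
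\quad\text{and}\quad
\max\mathcal{A}_p\to(e\alpha)^{-1/\alpha},\quad\text{as }\;p\to\infty\,.
$$
Moreover,
$\mathfrak{p}^{(c)}_\alpha(t)
=t^{-1/\alpha}\,(p/c)\,\mathcal{A}_p\bigl(\log_pt+\alpha\log_p(c/p)\bigr)$
for every $c>0$.
\end{theorem}

\begin{proof}
Replacing $j$ by $1-j$ in \eqref{eq:series}, we get
\begin{equation}\label{eq:padic}
\mathfrak{p}_\alpha(t)=\Bigl(1-\frac1p\Bigr)\sum_{j\in\mathbb{Z}}
p^{j}\exp(-t\,p^{\alpha j})\,.
\end{equation}
The series converges locally uniformly for $t>0$, and a shift of the index shows
that $\mathfrak{p}_\alpha(p^\alpha t)=\mathfrak{p}_\alpha(t)/p$. Hence
$\mathcal{A}_p(\tau)=p^{\tau/\alpha}\,\mathfrak{p}_\alpha(p^\tau)$ is continuous,
positive and $\alpha$-periodic. The formula for general $c$ follows from
$\mathfrak{p}^{(c)}_\alpha(t)=\mathfrak{p}_\alpha\bigl((c/p)^\alpha t\bigr)$.

If $\mathcal{A}_p$ were constant, then $\mathfrak{p}_\alpha$ would be the Laplace
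transform of a positive multiple of $u^{1/\alpha-1}\,du$. By \eqref{eq:padic}, it
is the transform of a purely atomic measure. This is impossible, since a measure on
$[0,\infty)$ whose Laplace transform is finite for all $t>0$ is determined by that
transform \cite[\S XIII.1]{Feller}.

Finally, apply Proposition \ref{pro:one} with $n=p$, $k=1$ and
$\gamma=\min\{1,2^\alpha-1\}$. As $\lambda_1=1$ and $V(1)=p$, it yields
$$
p\,\mathcal{A}_p(\tau)\sim g_p(p^\tau)\,,\quad\text{as }\;p\to\infty\,,
$$
uniformly for $|\tau|\le2\alpha/3$. This range contains a full period, so Lemma
\ref{lem:g} gives the asymptotics of the minimum and the maximum.
\end{proof}

\section{Random walks on the infinite symmetric group}\label{sec:sym}

Now let $X=S_\infty=\bigcup_n S_n$ be the group of finitely supported permutations
of $\mathbb{N}$, with the counting measure. The balls in $\mathcal{B}_k$ are the
left cosets of $S_{k+1}\,$, whence $n_k=k+1$ and $V(k)=(k+1)!\,$. We consider any
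homogeneous Laplacian with
\begin{equation}\label{eq:lambda}
\lambda_k\sim V(k)^{-\alpha}\,\phi\bigl(\log V(k)\bigr)\,,
\quad\text{as }\;k\to\infty\,.
\end{equation}
Here $\phi$ varies regularly at $\infty$: it is positive and measurable, and there
is $\beta\in\mathbb{R}$ such that $\phi(\kappa u)/\phi(u)\to\kappa^\beta$ as
$u\to\infty$, for every $\kappa>0$. This convergence is automatically locally
uniform in $\kappa\in(0,\infty)$, see \cite[Theorem 1.5.2]{BGT}. Consequently
\begin{equation}\label{eq:phi}
\phi(u)\sim\phi(v)\quad\text{whenever}\quad u\sim v\to\infty\,,
\end{equation}
and no other property of $\phi$ will be used. For large $t$, put
$\rho=\rho(t)=\dfrac{\log t}{\alpha\log\log t}$ and
$$
\psi(t)=\left(\frac{\log\rho}{t\,\phi(\rho\log\rho)}\right)^{\!1/\alpha},
\qquad
\Psi(t)=\frac{\rho}{\bigl(e\,\alpha\,t\,\phi(\rho\log\rho)\bigr)^{1/\alpha}}\,.
$$
The next result is \cite[Theorem 5.1]{BCW}, where it is stated for smoothly varying
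$\phi$ and with equality in \eqref{eq:lambda}.

\begin{theorem}\label{thm:sym}
For every homogeneous Laplacian on $S_\infty$ which satisfies \eqref{eq:lambda},
$$
\limsup_{t\to\infty}\frac{\mathfrak{p}(t)}{\Psi(t)}=1
\quad\text{and}\quad
\liminf_{t\to\infty}\frac{\mathfrak{p}(t)}{\psi(t)}=1\,,
$$
whether $t$ runs through the real numbers or through the integers.
\end{theorem}

\begin{proof}
Throughout, $n=k+1$, so that $V(k)=n!\,$.

\smallskip
\noindent
\textbf{Step 1. The time intervals.}
Since $\log n!\sim n\log n\sim\log(n-1)!\,$, we obtain from \eqref{eq:lambda} and
\eqref{eq:phi} that
\begin{equation}\label{eq:ratio}
\lambda_{k-1}/\lambda_k\sim\lambda_k/\lambda_{k+1}\sim n^\alpha.
\end{equation}
The ratios $\lambda_j/\lambda_{j+1}$ all exceed $1$ and tend to $\infty$, so their
infimum exceeds $1$. Thus Proposition \ref{pro:one} applies on the intervals
$I_k=\{t:t\lambda_k\in J_n\}$. By \eqref{eq:ratio}, the right endpoint of $I_k$
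divided by the left endpoint of $I_{k+1}$ is $\sim n^{\alpha/3}$. As $I_k$
contains $1/\lambda_k\,$, which increases to $\infty$, every large $t$ lies in some
$I_k\,$. Each $I_k$ is bounded, so $k\to\infty$ as $t\to\infty$.

\smallskip
\noindent
\textbf{Step 2. The normalisation.}
All estimates in this step are uniform for $t\in I_k\,$, as $k\to\infty$. Summing
logarithms in \eqref{eq:ratio} gives $\log(1/\lambda_k)=\alpha\log n!+o(n)$, and so
$$
\log t=\log(1/\lambda_k)+O(\log n)\sim\alpha\,n\log n\,.
$$
It follows that $\log\log t\sim\log n$, that $\rho\sim n$, and that
$\rho\log\rho\sim\log V(k)$. Write $s=t\lambda_k\,$. By \eqref{eq:phi} and
\eqref{eq:lambda}, we have $t\,\phi(\rho\log\rho)\sim s\,V(k)^\alpha$. Proposition
\ref{pro:one} now yields
\begin{equation}\label{eq:quotients}
\frac{\mathfrak{p}(t)}{\Psi(t)}\sim\frac{g_n(s)}{n\,(e\alpha)^{-1/\alpha}}
\quad\text{and}\quad
\frac{\mathfrak{p}(t)}{\psi(t)}\sim\frac{g_n(s)}{(\log n)^{1/\alpha}}\,.
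\end{equation}

\smallskip
\noindent
\textbf{Step 3. The two limits.}
By \eqref{eq:quotients} and \eqref{eq:bounds}, we have
$\limsup\mathfrak{p}/\Psi\le1$ and $\liminf\mathfrak{p}/\psi\ge1$ for real $t$.
Rounding $t$ up to an integer changes $s$ by less than $\lambda_k=o(1)$. Therefore,
by \eqref{eq:attained}, the two quotients tend to $1$ along the integers
$$
t=\left\lceil\frac1{\alpha\lambda_k}\right\rceil
\quad\text{and}\quad
t=\left\lceil\frac{\log n+\log\log n}{\lambda_k}\right\rceil,
$$
respectively, which lie in $I_k$ for large $k$. This proves the theorem for real
and for integer time.
\end{proof}

\begin{remark}\rm
One may equally start from the isotropic random walk whose increment is uniform on
$S_{k+1}$ with probability $\pi_k>0$, where $k\ge0$. Its transition operator is
$$
\sum_{k\ge0}\pi_k\,Q_k=\sum_{k\ge1}(\pi_0+\dots+\pi_{k-1})\,(Q_{k-1}-Q_k)=e^{-L},
$$
where $L$ has the eigenvalues $\lambda_k=-\log\bigl(1-\sum_{j\ge k}\pi_j\bigr)$.
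For integer $t$, the value $\mathfrak{p}(t)$ is thus the probability of being back
at the starting point after $t$ steps. If
$\pi_k\sim V(k)^{-\alpha}\phi\bigl(\log V(k)\bigr)$, then $\pi_{k+1}/\pi_k\to0$ as
in \eqref{eq:ratio}. Hence $\lambda_k\sim\pi_k\,$, and Theorem \ref{thm:sym} applies
with the same $\phi$.
\hfill\rule{0.5em}{0.5em}
\end{remark}

\end{document}
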